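\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\codim}{codim}

\title{Generic Sums of Large Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generic $k$-rank is the number of $k$th powers of forms of degree $d$ needed to express a general form of degree $kd$ in $n$ variables. Ottaviani conjectured that for $k\geq3$ it is given by counting parameters. We prove this for every $d$ when $k\geq Cn^6$, where $C$ is an absolute constant, by showing that the variety of $k$th powers then has no defective secant variety. For each $n$, only finitely many cases of the conjecture remain. When $d$ is large, we degenerate the forms to their tangent cones at the points of a complete intersection. This splits the problem into local problems whose size does not depend on $d$.
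\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-rank} of a complex form $F$ of degree $kd$ in $n$ variables is the least $s$ for which $F=g_1^k+\dotsb+g_s^k$ with forms $g_i$ of degree $d$. A basic problem is to find the $k$-rank of a general form, the \emph{generic $k$-rank}. For $d=1$ this is Waring's problem for forms, which was solved by Alexander and Hirschowitz~\cite{AH95}. For $d\geq2$ and $k\geq3$, Ottaviani conjectured (see~\cite[Conj.~1.6]{FLOS} and~\cite[Conj.~1.2]{LORS}) that the generic $k$-rank is
\begin{equation}\label{Eq:Ott}
  \left\lceil\binom{kd+n-1}{n-1}\Big/\binom{d+n-1}{n-1}\right\rceil .
\end{equation}

Fr\"oberg, Ottaviani, and Shapiro~\cite{FOS} showed that $k^{n-1}$ powers always suffice, which proves the conjecture when $d$ is exponentially large in $n$. Lundqvist, Oneto, Reznick, and Shapiro~\cite{LORS} proved it for $n=2$, and Dinh and H\`a~\cite{DH} recently proved it for $n=3$. For arbitrary $n$, Casarotti and Postinghel~\cite{CP} showed that the secant varieties of the variety of powers have the expected dimension in a range of $s$. Building on work of \AA dlandsvik~\cite{Ad} and Nenashev~\cite{Ne}, Blomenhofer and Casarotti~\cite{BC} determined the generic $k$-rank up to an error of about $\binom{d+n-1}{n-1}$. The asymptotic theorem of Alexander and Hirschowitz~\cite{AH00} gives the conjecture once $k$ exceeds a bound that depends on both $n$ and $d$. For each $n\geq4$ these results leave infinitely many cases open.

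We prove the conjecture for all $n$ and $d$ when $k\geq Cn^6$, for an absolute constant $C$. In this range every secant variety of the variety of $k$th powers has the expected dimension. It follows that for each $n$ the conjecture holds for all but finitely many pairs $(k,d)$. We do not settle the remaining cases, in which $n\geq4$ and $k<Cn^6$.

Our method comes from the work of DiPasquale, Sottile, and Sun~\cite{DSS} on semialgebraic splines. They compare an ideal generated by powers of forms with one generated by powers of linear forms in two ways: by flat base change along a regular sequence~\cite[Prop.~3.5]{DSS}, and by a toric degeneration of curves to their tangent lines at a common point~\cite[Thm.~4.1]{DSS}. We use the first, and we carry out the second at all points of a complete intersection at once. The limit has a large torus of symmetries, which lets us move conditions from one point to another until the dimensions match exactly.

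Section~\ref{S:ideals} fixes notation and describes the two degenerations. Section~\ref{S:tiles} solves the local problem to which they lead. In Section~\ref{S:low} we state the main theorem and prove it when $d$ is small, and in Section~\ref{S:high} we prove it when $d$ is large. Section~\ref{S:examples} gives examples that show the scope and the limits of the method.

\section{Ideals of Powers}\label{S:ideals}

Let $m:=n-1\geq2$ and $S:=\C[x_0,\dotsc,x_m]$. Set $\mu:=k-1$, $T:=kd$, and
\[
  N_t\ :=\ \tbinom{t+m}{m}\ =\ \dim S_t\,,\qquad N'_t\ :=\ N_t-N_{t-1}\ =\ \tfrac{m}{t+m}N_t\,,
\]
with both zero for $t<0$. Subspaces of a vector space $W$ have \emph{maximal rank modulo} $J\subset W$ if they are independent modulo $J$ or they span $W/J$.

The tangent space at $g^k$ to the cone of $k$th powers is $g^\mu S_d$. By Terracini's Lemma, its $s$th secant variety has the expected dimension exactly when $s$ general spaces $g_i^\mu S_d$ have maximal rank in $S_T$. The generic $k$-rank is the least $s$ for which they span~\cite[Thm.~3]{FOS}. It is enough to prove maximal rank for the \emph{critical} values $s=\lfloor N_T/N_d\rfloor$ and $s=\lceil N_T/N_d\rceil$. We use throughout that the dimension of a sum of subspaces cannot increase when they are specialized or replaced by limits.

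Write $P_t$ for the polynomials of degree at most $t$ in $y_1,\dotsc,y_m$. A \emph{staircase} is the span of a finite set of monomials that is closed under taking divisors. A \emph{tile} with \emph{exponent} $\nu$ and \emph{shape} $V$ is a space $\ell^\nu V$, where $\ell\in P_1$ and $V$ is a staircase. Its \emph{type} is $(\nu,V)$, and it is \emph{general} if $\ell$ is. A tile in $P_L$ is \emph{full} if it has the form $\ell^{L-e}P_e$. Under apolarity, a full tile is the annihilator of the forms of degree $L$ with a point of multiplicity $e+1$ at $\ell$~\cite{EI}.

For the rest of this section, suppose that $d=c\delta+\rho$ with $\delta\geq2$, $c>m$, and $0\leq\rho<\delta$. Put
\[
   T'\ :=\ T-\mu\rho\ =\ \mu c\delta+d\,.
\]

\subsection{Flat base change}\label{SS:flat}
A polynomial ring is flat over the subring generated by a regular sequence~\cite{Ha}. In particular, $S$ is free over $B:=\C[x_0^\delta,\dotsc,x_m^\delta]$, with basis the monomials $x^a$ for $a\in\{0,\dotsc,\delta-1\}^{m+1}$. Identify the forms of degree $t$ in $x_0^\delta,\dotsc,x_m^\delta$ with $P_t$. If $\ell$ is a linear combination of the $x_j^\delta$, then
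\begin{equation}\label{Eq:flat}
  S_{T'}\ =\ \bigoplus_a x^aP_{\mu c+e(a)}\qquad\mbox{and}\qquad
  \ell^{\mu c}S_d\ =\ \bigoplus_a x^a\,\ell^{\mu c}P_{e(a)}\,.
\end{equation}
The sums are over those $a$ for which $e(a):=(d-|a|)/\delta$ is an integer, and then $c-m\leq e(a)\leq c$. Thus $\ell^{\mu c}S_d$ is a direct sum of full tiles. Every monomial ideal respects this decomposition. Similar decompositions are used in~\cite{DS,DH}.

\subsection{Tangent cones}\label{SS:cones}
Let $H_1,\dotsc,H_m$ be general forms of degree $\delta$. They meet in a set $Z$ of $z:=\delta^m$ points, none on $x_0=0$. Set $x_0=1$, and let $C_t\subset\C^Z$ be the space of restrictions to $Z$ of elements of $S_t$. Then
\begin{equation}\label{Eq:HS}
  \sum_t(\dim C_t-\dim C_{t-1})\,q^t\ =\ (1+q+\dotsb+q^{\delta-1})^m,
\end{equation}
so $C_t=\C^Z$ for $t\geq m(\delta-1)$. By the Uniform Position Theorem~\cite[Ch.~III, \S1]{ACGH}, restriction maps $C_t$ isomorphically onto $\C^Y$ for \emph{every} $Y\subset Z$ with $\dim C_t$ points.

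Let $A:=\C^Z[y_1,\dotsc,y_m]=\bigoplus_{p\in Z}\C[y]$, and define
\[
   E_t\ :=\ \bigoplus_u C_{t-\delta|u|}\,y^u\ \subset\ A\,.
\]
The ring $A$ is the coordinate ring of the union of the tangent spaces at the points of $Z$, with $y_j$ the leading form of $H_j$.

\begin{lemma}\label{L:cone}
Let $J\subset S_{T'}$ be a subspace with $J\cap H_m^tS=0$. There is a subspace $J_0\subset E_{T'}$ of the same dimension, whose elements have degree less than $t$ in $y_m$, with the following property. For all $f_1,\dotsc,f_r\in E_{c\delta}$ and general $g_1,\dotsc,g_r\in S_{c\delta}$,
\[
  \dim\Bigl(J+\sum g_i^\mu S_d\Bigr)\ \geq\ \dim\Bigl(J_0+\sum f_i^\mu E_d\Bigr)\,.
\]
\end{lemma}

\begin{proof}
Choose a homogeneous basis $b_1,\dotsc,b_z$ of the free $\C[x_0,H_1,\dotsc,H_m]$-module $S$. The rule $b_iH^u\mapsto b_i|_Z\,y^u$ defines a linear isomorphism $\iota\colon\C[x_1,\dotsc,x_m]\to A$ that carries each $S_j$ onto $E_j$. It carries multiplication by $H_j$ to multiplication by $y_j$, and it is a ring map modulo $\langle y_1,\dotsc,y_m\rangle$.

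Let $\varphi_\epsilon$ be $\iota$ followed by the substitution $y_j\mapsto\epsilon y_j$ for $j<m$ and $y_m\mapsto\epsilon^{T+1}y_m$. The product on $A$ obtained by transport along $\varphi_\epsilon$ tends to the usual product as $\epsilon\to0$. Taking $g_i=\varphi_\epsilon^{-1}(f_i)$ gives the inequality, with $J_0:=\lim\varphi_\epsilon(J)$. This limit is spanned by the parts of lowest weight of the elements of $\iota(J)$. No nonzero element of $\iota(J)$ is divisible by $y_m^t$, so these parts have degree less than $t$ in $y_m$.
\end{proof}

Write $1_p\in\C^Z$ for the indicator function of $p$. Rational weights $w(p,u)$ define a degeneration of subspaces of $A$: clear denominators, multiply $1_py^u$ by $\epsilon^{-w(p,u)}$, and let $\epsilon\to0$.

\begin{lemma}\label{L:weights}
Suppose that for each $u$ there is a set $Y_u$ of $\dim C_{t-\delta|u|}$ points of $Z$ on which $w(\cdot,u)$ is strictly larger than on $Z\smallsetminus Y_u$. Then the limit of $E_t$ is spanned by the $1_py^u$ with $p\in Y_u$.
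\end{lemma}

\begin{proof}
By uniform position, $C_{t-\delta|u|}$ has a basis whose elements are $1_p$, for $p\in Y_u$, plus a function supported outside $Y_u$.
\end{proof}

Number the points of $Z$ as $p_1,\dotsc,p_z$. For $p=p_a$, let $e_p$ be the largest integer $j$ with $\dim C_{d-j\delta}\geq a$, so that $c-m\leq e_p\leq c$. For the weights $w(p_a,u)=-a$, Lemma~\ref{L:weights} gives
\begin{equation}\label{Eq:split}
  \lim E_d\ =\ \bigoplus_{p\in Z}P_{e_p}\qquad\mbox{and}\qquad
  \lim E_{T'}\ =\ \bigoplus_{p\in Z}P_{\mu c+e_p}\,.
\end{equation}
Let $z_j$ be the number of points $p$ with $e_p=j$.

\begin{lemma}\label{L:classes}
There is an $e$ such that $z_e$ and $z_{e-1}$ are both at least $z/(5m)$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:HS}, $z_j$ is the coefficient of $q^{d-j\delta}$ in $(1+\dotsb+q^{\delta-1})^{m+1}$. Hence $z_{c-m},\dotsc,z_c$ is unimodal, and its two largest terms may be taken to be adjacent. The coefficients of $(1+\dotsb+q^{\delta-1})^3$ are at most $\lceil3\delta^2/4\rceil\leq\frac79\delta^2$, so $z_j\leq\frac79z$ for all $j$. The second largest term is therefore at least $2z/(9m)$.
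\end{proof}

\section{General Tiles}\label{S:tiles}

In this section we allow $m\geq1$. Fix an arbitrary subspace $J\subset P_L$ and a finite list of general tiles $T_i\subset P_L$. Let $R$ be an upper bound for the sum of the dimensions of the distinct types, and put $Q:=2R^2+1$. The \emph{excess} of the list is $x:=\sum\dim T_i-\codim J$.

We begin with a version, for several types, of the stationarity argument of~\cite{Ad,Ne,BC}.

\begin{lemma}\label{L:stationary}
Let $G$ be an algebraic group acting linearly on $P_L$ that preserves $J$ and permutes the tiles of each type. There is a $j$ with $0\leq j\leq R$ such that, after $j$ general tiles of each type are added to the list, the following holds. There is a fixed $G$-stable subspace $K$ with $J\subset K\subset J+\sum T_i$ such that the spaces $(T_i+K)/K$ are independent.
\end{lemma}

\begin{proof}
Let $I_j$ be the sum of $J$ and the list enlarged by $j$ tiles of each type. For a further general tile $U$ of a given type, $\dim(U\cap I_j)$ is nondecreasing in $j$. The sum of these numbers over all types lies between $0$ and $R$. So for some $j\leq R$, none of them changes in passing from $j$ to $j+1$.

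Put $I:=I_j$, and let $I'$ be obtained from $I$ by replacing one tile with a new general tile of the same type. Then $U\cap I=U\cap(I+I')=U\cap I'$, by the choice of $j$. Replacing the tiles one at a time shows that $U\cap I$ depends only on $U$. Let $K$ be the span of $J$ and of all these spaces, for $U$ general of each type. It is $G$-stable and lies in the general $I$, and $U\cap I=U\cap K$.

Finally, suppose that $\sum v_i\in K$ with $v_i\in T_i$. Form $I'$ by replacing $T_i$. Then $v_i\in T_i\cap I'=T_i\cap K$.
\end{proof}

\begin{proposition}\label{P:local}
Let $\nu$ be the least exponent in the list. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $J=0$ and all the tiles are full.
\item[(b)] There are $e$ and $q$ with $qN_e>(L-\nu+1)N'_L$ such that at least $q+2Q$ of the tiles are full of shape $P_e$.
\end{enumerate}
If $|x|>R^2$, then the tiles have maximal rank modulo $J$.

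The same conclusion holds for every $x$ if {\rm(b)} holds and the list contains a \emph{flexible pair}: two types $(\nu',V)$ and $(\nu',V')$, each occurring at least $Q$ times, with $V\subset V'$ of codimension one.
\end{proposition}

\begin{proof}
We first show that the enlarged list of Lemma~\ref{L:stationary} is independent modulo $J$ or spans $P_L/J$. In case~(b), this step uses only $q$ full tiles of shape $P_e$.

In case (a), take $G=GL_{m+1}$, acting on $P_L\simeq S_L$. This representation is irreducible, so $K=0$ or $K=P_L$, as required.

In case (b), let $G$ be the group of substitutions $y_j\mapsto a_jy_j+b_j$. Its stable subspaces are the staircases. By Borel's fixed point theorem the closure of the orbit of $J$ contains a staircase, and by semicontinuity we may assume that $J$ is one. If no tile meets $K$ nontrivially, the tiles are independent modulo $J$.

Suppose instead that $K$ contains a nonzero element $\ell^{\nu'}b$ of a general tile. Each partial derivative of this polynomial is a nonzero multiple of $\ell^{\nu'-1}$. By induction, no derivative of order at most $\nu'$ vanishes. As $K$ is a staircase, it contains $P_{\nu'}$, and hence $P_\nu$. Put $a:=\codim K\leq(L-\nu)N'_L$. We claim that the image in $P_L/K$ of a general full tile $U=\ell^{L-e}P_e$ has dimension at least
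\begin{equation}\label{Eq:rank}
   \frac{aN_e}{(L-\nu+1)N'_L}\,.
\end{equation}
Granting this, the independence of $q$ such images forces $a=0$, so that the tiles span.

The claim is clear if $U\cap K=0$. Otherwise $K\supset P_{L-e}$. Let $a_j$ be the number of monomials of degree $L-j$ outside $K$. Then $a=a_0+\dotsb+a_e$, and multiplication by $y_1$ shows that $a_0\geq a_1\geq\dotsb\geq a_e$. The leading forms of degree $L-j$ of elements of $U$ make up a space $U_j$ of dimension $N'_{e-j}$. The unitary group $U(m)$ permutes the spaces $U_j$ as $\ell$ varies, and it acts irreducibly on forms of degree $L-j$. By Schur's Lemma, the average of the orthogonal projections onto the translates of $U_j$ is the scalar $N'_{e-j}/N'_{L-j}$. A product of two orthogonal projections has rank at least its trace. So the general $U_j$ has rank at least $a_jN'_{e-j}/N'_L$ modulo $K$. By Chebyshev's sum inequality, the sum of these bounds is at least $aN_e/((e+1)N'_L)$. Since $e\leq L-\nu$, this proves~\eqref{Eq:rank}.

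Now suppose that $x<-R^2$. The enlarged list has negative excess, so it cannot span. It is therefore independent, and so is the original list. If $x>R^2$, discard $R$ tiles of each type, or all the tiles of a type that occurs fewer than $R$ times. The excess remains positive. The enlargement of this smaller list is part of the original list and cannot be independent, so it spans. In case~(b), these arguments need only $q+R$ full tiles of shape $P_e$.

For the last statement we may assume that $|x|\leq R^2$. Select $Q$ tiles of each type in the flexible pair. If all $2Q$ of them are given shape $V$, the excess is less than $-R^2$, and the list is independent modulo $J$. Let $I$ be its sum with $J$. If all are given shape $V'$, the excess is greater than $R^2$, and the list spans. Changing one shape from $V$ to $V'$ adds a single vector, and these $2Q$ vectors span $P_L/I$. The selected tiles are general and may be permuted, so the rank in $P_L/I$ of a subset of these vectors depends only on its size. Some subset is a basis, so every subset has maximal rank.
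\end{proof}

\section{Sums of Large Powers I}\label{S:low}

We now state our main result.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that the following holds for all $n\geq3$, $k\geq Cn^6$, $d\geq1$, and $s\geq1$. For general $g_1,\dotsc,g_s\in S_d$,
\[
  \dim\langle g_1^{k-1},\dotsc,g_s^{k-1}\rangle_{kd}\ =\ \min\{sN_d,\,N_{kd}\}\,.
\]
\end{theorem}

\begin{corollary}\label{C:main}
The generic $k$-rank is given by~\eqref{Eq:Ott} when $k\geq Cn^6$. Any counterexample to Ottaviani's conjecture with $k\geq3$ has
\[
   n\geq4\,,\qquad k<Cn^6\,,\qquad\mbox{and}\qquad d<\tbinom n2k^{n-1}\,.
\]
\end{corollary}

\begin{proof}
The conjecture holds for $n\leq3$ by~\cite{LORS,DH}, and Theorem~\ref{T:main} gives the bound on $k$. We have $k^m\bigl(1-\binom n2/d\bigr)<N_{kd}/N_d\leq k^m$. So if $d\geq\binom n2k^m$, the lower bound~\eqref{Eq:Ott} equals the upper bound $k^m$ of~\cite{FOS}.
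\end{proof}

The proof of Theorem~\ref{T:main} has two parts. We treat $d=O(m^4)$ here and larger $d$ in Section~\ref{S:high}. When $d$ is small, powers of linear forms suffice, and we combine Proposition~\ref{P:local} with the differential Horace lemma.

Let $\Pi\subset\P^m$ be a hyperplane. The \emph{trace} of a finite scheme $Y$ is $Y\cap\Pi$, and its \emph{residual} is defined by $(I_Y:I_\Pi)$. For $p\in\Pi$, let $D(p)$ be the intersection of the $(d+1)$-fold point at $p$ with the divisor $d\,\Pi$. It has length $N_d-1$.

\begin{lemma}[\cite{AH00}, Lem.~2.3]\label{L:Horace}
Let $Y_0$ be a finite scheme whose trace has length $N'_T-r$, with $r\geq0$. Let $Y$ be the union of $Y_0$ and $r$ general $(d+1)$-fold points, and suppose that $Y$ has length at least $N_T$. Let $p_1,\dotsc,p_r\in\Pi$ be general. Then no nonzero form of degree $T$ vanishes on $Y$, provided that
\begin{enumerate}
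\item no nonzero form of degree $T$ on $\Pi$ vanishes on the trace of $Y_0$ and at all the $p_i$, and
\item no nonzero form of degree $T-1$ vanishes on the residual of $Y_0$ and on all the $D(p_i)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{P:low}
If $k>3m$ and $N'_{T-d-1}>8(d+1)N_d^3$, then general spaces $g_i^\mu S_d$ have maximal rank in $S_T$.
\end{proposition}

\begin{proof}
Let $s$ be critical, and write $N:=N_d\geq3$. Taking the $g_i$ to be powers of linear forms, we must show that $s$ general $(d+1)$-fold points impose conditions of maximal rank on forms of degree $T$. If $sN<N_T$, add $N_T-sN$ general simple points. It is enough to show that no nonzero form of degree $T$ vanishes on the resulting scheme.

Choose $s_1$ so that $r:=N'_T-s_1N'_d$ satisfies $N^2+N<r\leq N^2+2N$, and place $s_1$ of the multiple points at general points of $\Pi$. By Proposition~\ref{P:local}(a) on $\Pi$, their traces impose independent conditions. Hence condition (1) of Lemma~\ref{L:Horace} holds.

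For condition (2), move $r$ more of the multiple points to $\Pi$. Apart from the simple points, the scheme to be considered then consists of
\begin{itemize}
\item $s_1$ points of multiplicity $d$ on $\Pi$,
\item $2r$ \emph{special} schemes on $\Pi$, of which $r$ are $(d+1)$-fold points and $r$ have the form $D(p)$, and
\item $s':=s-s_1-2r$ general $(d+1)$-fold points.
\end{itemize}
Its length differs from $N_{T-1}$ by less than $N$. It suffices to show that it imposes conditions of maximal rank in degree $T-1$.

First, the part supported on $\Pi$ imposes independent conditions, even if all the special schemes are $(d+1)$-fold points. To see this, take residuals repeatedly. For $j=0,\dotsc,d$, the $j$th trace is a general union of multiple points of $\Pi$ of length $s_1N'_{d-1-j}+2rN'_{d-j}$, and it must impose independent conditions in degree $T-1-j$. Since $N'_{t-1}/N'_t=t/(t+m-1)$ increases with $t$, we have
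\[
  s_1N'_{d-1-j}\ \leq\ \frac{d\,(T+m-1)}{T(d+m-1)}\,N'_{T-1-j}\ \leq\ \Bigl(1-\frac1{2(d+1)}\Bigr)N'_{T-1-j}\,.
\]
Also $2rN+N^2\leq4N^3<N'_{T-1-j}/(2(d+1))$. So Proposition~\ref{P:local}(a) applies to each trace, with $R=N$.

Now apply Proposition~\ref{P:local}(b) to the $s'$ general points, with $R=N$ and with $J\subset P_{T-1}$ the span of the conditions supported on $\Pi$. Its hypothesis holds because $s_1N\leq(d+m)N'_T/m$ and $k>3m$ give
\[
  (s'-2Q)N\ \geq\ \frac{T-d}{m}N'_T-8N^3\ >\ (d+1)N'_{T-1}\,.
\]
If all the special schemes have the form $D(p)$, the excess is less than $-N^2$, and the conditions are independent. If all are $(d+1)$-fold points, the excess is greater than $N^2$, and the conditions span. Each special scheme accounts for one extra condition, and the special schemes may be permuted. As at the end of the proof of Proposition~\ref{P:local}, every intermediate choice has maximal rank.
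\end{proof}

\section{Sums of Large Powers II}\label{S:high}

We next consider forms $g_i$ of large degree.

\begin{proposition}\label{P:high}
There are absolute constants $C_1$ and $C_2$ such that general spaces $g_i^\mu S_d$ have maximal rank in $S_T$ whenever $d\geq2C_1m^4$ and $k\geq C_2m^6$.
\end{proposition}

We take $C_1$ to be a large integer and $C_2$ to be large in terms of $C_1$. All constants implied by $O(\cdot)$ are absolute and independent of $C_1$ and $C_2$. Set
\[
  \delta:=\lfloor d/(C_1m^4)\rfloor\geq2\,,\qquad c:=\lfloor d/\delta\rfloor\,,\qquad\rho:=d-c\delta\,,
\]
so that $C_1m^4\leq c<2C_1m^4$ and $0\leq\rho<\delta$. We use the notation of Section~\ref{S:ideals}, and we put
\[
  M:=N_c\,,\qquad\Lambda:=N'_{kc}\,,\qquad\Theta:=\Bigl(\frac{km^3}{c}+mc\Bigr)\Lambda\,.
\]
Here $M$ bounds the dimension of a tile, and $\Lambda$ bounds the number of monomials in $P_{kc}$ of a given degree, or of a given degree in one variable. All our errors will be $O(\Theta)$. Since
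\begin{equation}\label{Eq:Theta}
   \Theta\ \leq\ \Bigl(\frac1{C_1}+\frac{2C_1}{C_2}\Bigr)\frac{k\Lambda}m\,,
\end{equation}
they are as small a multiple of $k\Lambda/m$ as we wish.

We record some estimates. For $0\leq j\leq t$, both $N_{t-j}/N_t$ and $N'_{t-j}/N'_t$ are at least $1-jm/t$. In particular, $(1-m^2/c)M\leq N_j\leq M$ for $c-m\leq j\leq c$. We also have $N_{kc}\geq kc\Lambda/m$. From $M\leq(6C_1m^3)^m$ and $\Lambda\geq(C_1C_2m^9)^{m-1}$ we get $m^3M^3\leq\Lambda$ when $C_2\geq2^{12}(6C_1)^6$. We will always apply Proposition~\ref{P:local} with $R=(m+3)M$, so that
\begin{equation}\label{Eq:small}
   mQM\ =\ O(\Lambda)\,.
\end{equation}
Consequently, if $c-m\leq j\leq c$ and $rN_{c-m}\geq2c\Lambda$, then $r$ general tiles $\ell^{\mu c}P_j$ in $P_{\mu c+j}$ satisfy hypothesis (b) of Proposition~\ref{P:local}.

Let $s$ be critical. We divide the forms into three groups, of sizes $s_0$, $s_1$, and $s_2$. The first disposes of the remainder $\rho$. After passing to tangent cones, the second covers the monomials of highest degree at each point of $Z$. The third, which contains most of the forms, fills exactly what is left.

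\subsection{The remainder}

\begin{lemma}\label{L:remainder}
There are $s_0$ and $t$ with $s_0M=O(k\Lambda)$ and $t\Lambda=O(\Theta)$ such that the sum $I_0$ of $s_0$ general spaces $g_i^\mu S_d$ is direct and satisfies
\[
  I_0+x_0^{\mu\rho}S_{T'}\ =\ S_T\qquad\mbox{and}\qquad I_0\cap x_0^{\mu\rho+t\delta}S\ =\ 0\,.
\]
\end{lemma}

\begin{proof}
Spanning and independence are open conditions, so we may check them on different specializations. Put $w:=\lceil\mu\rho/\delta\rceil\leq k$.

Filter $S_T/x_0^{\mu\rho}S_{T'}$ by the ideals $\langle x_0^{\mu\rho},\dotsc,x_j^{\mu\rho}\rangle$ for $j=0,\dotsc,m$. The last contains $S_T$, as $T\geq(m+1)\mu\rho$. For $j\geq1$, the $j$th quotient is $x_j^{\mu\rho}$ times the degree $T'$ part of $S/\langle x_0^{\mu\rho},\dotsc,x_{j-1}^{\mu\rho}\rangle$. Decompose it as in~\eqref{Eq:flat}. Each summand has dimension at most $b_j$, where $b_1:=w\Lambda$ and, for $j\geq2$,
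\[
   b_j\ :=\ km\Lambda/c\ \geq\ w^2\tbinom{kc+m-2}{m-2}\,.
\]
Let $r_j$ be least with $r_jN_{c-m}\geq b_j+2c\Lambda$, and take $r_j$ forms $g=x_j^\rho\ell^c$, with $\ell$ a general combination of $x_0^\delta,\dotsc,x_m^\delta$. By Proposition~\ref{P:local}, applied in each summand, they span the $j$th quotient. Thus $s_0:=\sum r_j$ forms span modulo $x_0^{\mu\rho}S$, and $s_0M=w\Lambda+O(\Theta)$.

Next take all $s_0$ forms to be of the kind $x_1^\rho\ell^c$, and work modulo $x_0^{\mu\rho+t\delta}S$, where $1\leq t\leq k$. In each summand of~\eqref{Eq:flat}, the monomials that survive involve at least $w-1+t$ powers of $x_0^\delta$. So the quotient has dimension at least
\[
   (w-1+t)N'_{kc-3k}\ \geq\ (w-1+t)(1-3m/c)\Lambda\,.
\]
This exceeds $s_0M+R^2$ for some $t=O(\Theta/\Lambda)$, and then $t\leq k$ by~\eqref{Eq:Theta}. By Proposition~\ref{P:local}, the tiles are independent in each quotient.
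\end{proof}

Define $J\subset S_{T'}$ by $x_0^{\mu\rho}J=I_0\cap x_0^{\mu\rho}S_{T'}$. Then $\dim J=s_0N_d-(N_T-N_{T'})$. Specialize the other $s-s_0$ forms to $x_0^\rho g_i$ with $g_i\in S_{c\delta}$. The sum of all $s$ spaces then has dimension
\begin{equation}\label{Eq:Horace}
   N_T-N_{T'}+\dim\Bigl(J+\sum g_i^\mu S_d\Bigr)\,.
\end{equation}
As $J\cap(x_0^\delta)^tS=0$, we also have $J\cap H_m^tS=0$ for general $H_m$. By Lemma~\ref{L:cone}, we may replace the last term of~\eqref{Eq:Horace} by $\dim(J_0+\sum f_i^\mu E_d)$, for any $f_i\in E_{c\delta}$, and obtain a lower bound for the general dimension.

\subsection{Diagonal forms and free forms}

We use two kinds of elements of $E_{c\delta}$. A \emph{diagonal form} is $\ell^c$, with the same $\ell\in P_1$ at every point of $Z$. A \emph{free form} is any element of $\bigoplus_pP_{c-m}$. These lie in $E_{c\delta}$ because $C_{m\delta}=\C^Z$. The family of spaces $f^\mu E_d$ with $f$ free is stable under the substitution $y\mapsto\epsilon y$. It is also stable under multiplication by the torus $(\C^\times)^Z$, since each element of this torus is a $\mu$th power.

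Fix $e$ as in Lemma~\ref{L:classes}, and put $L:=\mu(c-m)+e$. Let $s_1$ be least with $s_1N_{c-m}\geq(km+2c)\Lambda$, so that $s_1M=O(km\Lambda)$. Take $s_1$ general diagonal forms $\ell_i^c$, and let the remaining $s_2:=s-s_0-s_1$ forms be free.

Apply the degeneration~\eqref{Eq:split}. It is induced by $(\C^\times)^Z$, so we may leave the spaces of the free forms unchanged. The limit of $J_0$ is a direct sum $\bigoplus J_p$ with $J_p\subset W_p:=P_{\mu c+e_p}$, and $\dim J_p\leq t\Lambda$ by Lemma~\ref{L:cone}. The sum of the limits of $J_0$ and of the spaces $\ell_i^{\mu c}E_d$ is $\bigoplus B_p$, where
\[
   B_p\ :=\ J_p+\sum_{i=1}^{s_1}\ell_i^{\mu c}P_{e_p}\ \subset\ W_p\,.
\]
We have $\dim J_p+s_1M=O(km\Lambda)$, which is much smaller than $\dim W_p\geq N_{kc}-m\Lambda$. We also have $P_L\subset W_p$, with codimension at most $km\Lambda$. Apply Proposition~\ref{P:local} modulo $J_p$ and modulo $P_L$. For general $\ell_i$ and all $p$, we obtain
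\begin{equation}\label{Eq:Bp}
   \dim B_p\ =\ \dim J_p+s_1N_{e_p}\qquad\mbox{and}\qquad B_p+P_L\ =\ W_p\,.
\end{equation}
Let $n_p^*$ be the codimension of $B_p$ in $W_p$. Then
\begin{equation}\label{Eq:np}
  \sum_pn_p^*\ =\ N_T-(s_0+s_1)N_d\,,\qquad n_p^*\ \geq\ \frac{kc\Lambda}{2m}\,,\qquad
  n_p^*-n_{p'}^*\ =\ O(\Theta)\,.
\end{equation}
The last estimate holds because $|n_p^*-n_{p'}^*|\leq m\Lambda+t\Lambda+s_1Mm^2/c$.

Each free form may now be degenerated separately. Call $p_a$ \emph{odd} or \emph{even} according to the parity of $a$. A \emph{pattern} is a function $j\colon Z\to\{c-m,\dotsc,c\}$ that takes each value $i$ exactly $z_i$ times. A \emph{transfer} for this pattern is a pair consisting of an odd point at which $j=e-1$ and an even point at which $j=e$. A \emph{layout} is a pattern together with a set of disjoint transfers.

A layout assigns a type of tile to each $p\in Z$. Its shape is $P_{j(p)}$, except that each transfer removes $y_1^e$ from the shape at its even point and adds $y_1^e$ to the shape at its odd point. Its exponent is $\mu(c-m)$ if $j(p)\leq e$, and $\mu(c-m-1)$ otherwise. These shapes are staircases, the tiles lie in $P_L$, and at most $m+3$ types occur.

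\begin{lemma}\label{L:layouts}
There are subspaces $J'_p\subset P_L$ of codimension $n_p^*$ with the following property. Choose any $s_2$ layouts, and let $r_p$ be the dimension of the span in $P_L/J'_p$ of general tiles of the $s_2$ types that they assign to $p$. Then $s$ general spaces $g_i^\mu S_d$ span a space of dimension at least $(s_0+s_1)N_d+\sum_pr_p$.
\end{lemma}

\begin{proof}
The substitution $y\mapsto y/\epsilon$ preserves the family of free forms, so we may replace each $B_p$ by the span of the top-degree parts of its elements. By~\eqref{Eq:Bp}, this contains every monomial of $W_p$ of degree greater than $L$. Let $\tau_\epsilon$ be the automorphism of $A$ that replaces $y_1$ by $y_1/\epsilon$ at the odd points and is the identity at the even points. The limit of $B_p$ under $\tau_\epsilon$ is the direct sum of the span of those monomials and a subspace $J'_p\subset P_L$ of codimension $n_p^*$.

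Given a layout, let $\nu_p$ be its exponent at $p$, and define
\[
  w(p)\ :=\ \begin{cases}
   4c(e-\frac12)&\mbox{if $p$ is the even point of a transfer,}\\
   4c(e-\frac12)-e+\frac12&\mbox{if $p$ is the odd point of a transfer,}\\
   4c\,j(p)&\mbox{otherwise.}\end{cases}
\]
For any $\ell_p\in P_1$, let $f$ be the free form with components $\epsilon^{-w(p)/\mu}\,\tau_\epsilon^{-1}(\ell_p^{\nu_p/\mu})$. Then $\tau_\epsilon(f^\mu E_d)$ is obtained from $E_d$ by rescaling with the weights
\[
   w(p,u)\ :=\ \begin{cases}w(p)+u_1&\mbox{if $p$ is odd,}\\ w(p)&\mbox{if $p$ is even,}\end{cases}
\]
and then multiplying the component at $p$ by $\ell_p^{\nu_p}$.

Let $|u|\leq c$. The points in transfers have smaller weight than the other points with $j\geq e$, and larger weight than the other points with $j\leq e-1$. Among the points in transfers, the odd ones have the larger weight exactly when $u_1\geq e$. Hence the $\dim C_{d-\delta|u|}$ points of largest weight are those with $j(p)\geq|u|$, with one exception: when $y^u=y_1^e$, the odd point of each transfer replaces the even point. By Lemma~\ref{L:weights}, the limit of $\tau_\epsilon(f^\mu E_d)$ contains the direct sum of the tiles assigned by the layout.

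Do this for all the free forms at once, with independent general $\ell_p$. The result follows from~\eqref{Eq:Horace}, since $N_T-N_{T'}+\sum\dim B_p=(s_0+s_1)N_d$.
\end{proof}

\subsection{Balancing}

As $s$ is critical, \eqref{Eq:np} gives $|s_2N_d-\sum n_p^*|<N_d\leq zM$. So there are integers $n_p$ with $\sum n_p=s_2N_d$ and $|n_p-n_p^*|\leq M$, for which the differences $n_p-n_p^*$ are all nonnegative or all nonpositive. By~\eqref{Eq:np},
\begin{equation}\label{Eq:mean}
   n_p\ =\ s_2N_d/z+O(\Theta)\qquad\mbox{and}\qquad s_2M\ \geq\ kc\Lambda/(3m)\,.
\end{equation}

\begin{lemma}\label{L:balance}
There are $s_2$ layouts such that, for every $p$, the tiles assigned to $p$ have total dimension $n_p$, satisfy hypothesis {\rm(b)} of Proposition~\ref{P:local} in $P_L$, and contain a flexible pair.
\end{lemma}

\begin{proof}
Put $\Delta:=N_e-N_{e-1}$, so that $mM/(2c)\leq\Delta\leq M$. We use transfers to obtain the correct totals modulo $\Delta$, and then we adjust the patterns.

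Divide the $z-1$ pairs $\{p_a,p_{a+1}\}$ into matchings, each with at most $\min\{z_e,z_{e-1}\}$ pairs. By Lemma~\ref{L:classes}, $O(m)$ matchings suffice. For each matching, reserve $2Q+\Delta$ layouts with a pattern for which all of its pairs are possible transfers. By~\eqref{Eq:small}, the reserved layouts contribute $O(\Lambda)$ to the total dimension at any point, whichever transfers they use.

The other $s_3\geq s_2/2$ layouts will have no transfers. Consider nonnegative integer matrices $X(p,i)$, for $p\in Z$ and $c-m\leq i\leq c$, in which every row has sum $s_3$ and column $i$ has sum $s_3z_i$. For any such matrix there are $s_3$ patterns of which exactly $X(p,i)$ take the value $i$ at $p$. Indeed, split column $i$ into $z_i$ columns with sum $s_3$, and write the resulting square matrix as a sum of permutation matrices by K\"onig's Theorem. Since transportation polytopes are integral, we may start with a matrix whose entries are within $1$ of $s_3z_i/z$.

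Let $D_p$ be $n_p$ minus the total dimension assigned so far to $p$. Then $\sum D_p=0$, and $D_p=O(\Theta)$ by~\eqref{Eq:mean} and the identity $\sum z_iN_i=N_d$. For $a=1,\dotsc,z-1$ in turn, use the transfer $\{p_a,p_{a+1}\}$ in at least $Q$ and fewer than $Q+\Delta$ of the layouts reserved for it. Choose this number so that $D_{p_a}$ becomes divisible by $\Delta$. Then $D_{p_z}$ is also divisible by $\Delta$, and still $D_p=O(\Theta)$. Every transfer is used at least $Q$ times and left unused at least $Q$ times, so every point has a flexible pair.

Now add $D_p/\Delta$ to $X(p,e)$ and subtract it from $X(p,e-1)$. This preserves the row and column sums and makes the total dimension at $p$ equal to $n_p$. Before this change both entries were at least $s_3/(5m)-1\geq s_2/(11m)$. By~\eqref{Eq:mean} and~\eqref{Eq:Theta},
\[
   \frac{s_2\Delta}{22m}\ \geq\ \frac{k\Lambda}{132m}\ \geq\ |D_p|\,.
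\]
So afterwards both entries are at least $s_2/(22m)$, and in particular they are nonnegative.

It remains to check hypothesis (b). The tiles of shape $P_e$ are full in $P_L$, and their total dimension at $p$ is at least
\[
   \frac{s_2N_e}{22m}\ \geq\ \frac{kc\Lambda}{132m^2}\ >\ 2k\Lambda+(2Q+1)M\,.
\]
The least exponent $\nu$ satisfies $L-\nu+1\leq\mu+e+1\leq2k$, and $N'_L\leq\Lambda$. Thus (b) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:high}]
Use the layouts of Lemma~\ref{L:balance}. By Proposition~\ref{P:local}, $r_p=\min\{n_p,n_p^*\}$ for every $p$. The differences $n_p-n_p^*$ have a common sign, so $\sum r_p=\min\{s_2N_d,\sum n_p^*\}$. By Lemma~\ref{L:layouts} and~\eqref{Eq:np}, $s$ general spaces $g_i^\mu S_d$ span a space of dimension at least $\min\{sN_d,N_T\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $k\geq Cm^6$ with $C\geq C_2$. By Proposition~\ref{P:high}, we may assume that $d<2C_1m^4$. Put $\eta:=\max\{1,d/m\}\leq2C_1m^3$. Then $N_d\leq(6\eta)^m$ and $d+1\leq2m\eta$, while
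\[
   N'_{T-d-1}\ \geq\ \Bigl(\frac{kd}{2m}\Bigr)^{m-1}\ \geq\ \Bigl(\frac{C\eta^3}{8C_1^2}\Bigr)^{m-1}.
\]
So Proposition~\ref{P:low} applies as soon as $(C/8C_1^2)^{m-1}>16m\cdot6^{3m}\eta^4$. Since $\eta^4\leq16C_1^4m^{12}$, a single value of $C$ achieves this for all $m\geq2$.
\end{proof}

\section{Examples}\label{S:examples}

We close with a family of cases covered by Theorem~\ref{T:main}, and with two examples that explain the shape of its proof.

\begin{example}
Fix $n\geq4$ and let $d=k^2$. By Corollary~\ref{C:main}, the generic $k$-rank of forms of degree $k^3$ is
\[
   k^{n-1}-\tbinom n2k^{n-3}+O(k^{n-4})
\]
as $k\to\infty$, with the implied constant depending on $n$. The bound $k^{n-1}$ of~\cite{FOS} is not sharp here, and the error term in~\cite{BC} is larger than the rank itself.
\end{example}

\begin{example}
Flat base change alone does not give maximal rank. Let $m=2$, $k=3$, $d=4$, and $\delta=2$. Both~\eqref{Eq:flat} and~\eqref{Eq:split} split $S_{12}$ as $P_6\oplus P_5^{\oplus3}$, of dimension $28+3\cdot21=91$, and they split $S_4$ as $P_2\oplus P_1^{\oplus3}$. Six diagonal forms therefore span a space of dimension at most $28+3\cdot18=82$, whereas six general forms give $90$ by~\cite{DH}.

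These parameters are too small for Section~\ref{S:high}, but they show the role of patterns. Placing $P_2$ three times at the first point and once at each other point gives the totals $27,21,21,21$, which fit. Here patterns can change a total only by multiples of three. Transfers remove this restriction.
\end{example}

\begin{example}
Proposition~\ref{P:local} fails without hypothesis (a) or (b). The subspace $J=P_{L-e}$ contains $\ell^{L-e}$, so not even one tile $\ell^{L-e}P_e$ is independent modulo $J$. When $L=ke$ and $e$ is large, $J$ occupies a fraction of about $(1-1/k)^m$ of $P_L$, which is exponentially small if $k$ is fixed and $m$ grows. Our argument relies on the freedom to take $J$ arbitrary, so a proof of Ottaviani's conjecture for fixed $k$ and all $n$ would need closer control of the subspaces that arise.
\end{example}

\end{document}
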